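\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{recall}[subsubsection]{Recall}
\numberwithin{equation}{subsubsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mot}{\chi_{\mathrm{mot}}}
\newcommand{\ih}{\chi_{IH}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}
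\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Euler characteristics and intersection forms]{Motivic Euler characteristics and intersection forms over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the motivic Euler characteristic of a singular variety with the duality pairing on its de Rham intersection cohomology, a question raised by P\'al. For a proper rationally smooth variety over any field of characteristic zero, we prove that their difference is killed by $4$, and that this exponent is optimal. The difference vanishes if the field contains the totally real algebraic numbers; this was known for fields containing all algebraic numbers. For varieties with quotient singularities, and for rationally smooth surfaces, equality always holds if and only if every positive integer is a square in the field. We also give a formula, up to $4$-torsion, for the motivic Euler characteristic of an arbitrary variety in terms of its cohomology with compact support.
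\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivic Euler characteristic}

\subsubsection{}
\label{num:mot}
Let $k$ be a field of characteristic zero, with Grothendieck-Witt ring $GW(k)$ and Witt ring $W(k)$. The trace of the identity on the compactly supported motive of a variety is an element of $GW(k)$. By the additivity of traces (\cite{May}), this gives a ring homomorphism
\begin{equation}
\mot:K_0(Var_k)\to GW(k),
\end{equation}
the \emph{motivic Euler characteristic} (\cite{ABOWZ}). It commutes with field extensions and sends the affine line to $\langle-1\rangle$. Its rank is the usual Euler characteristic.

\subsubsection{}
\label{num:LR}
For a smooth projective variety $Y$ of pure dimension $n$, Levine and Raksit computed $\mot(Y)$ by Hodge cohomology (\cite{LR}). We use their theorem in its de Rham form (see also \cite[\S1]{Pal}): the image of $\mot(Y)$ in $W(k)$ is zero if $n$ is odd, and is the class of the Poincar\'e pairing on $H^n_{\dR}(Y/k)$ if $n$ is even.

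\subsubsection{}
\label{num:ih}
For a singular proper variety $X$ of pure dimension $n$, Poincar\'e duality holds on the de Rham intersection cohomology $IH^*(X/k)$. We denote by $b(X)\in W(k)$ the class of the pairing on $IH^n(X/k)$ if $n$ is even, and set $b(X)=0$ if $n$ is odd. Following \cite[Definition 1.5]{Pal}, let
\begin{equation}
\ih(X)\in GW(k)
\end{equation}
be the unique element with rank $\sum_i(-1)^i\dim IH^i(X/k)$ and Witt class $b(X)$. Both definitions extend additively to disjoint unions.

\subsubsection{}
P\'al asks under which conditions $\ih(X)=\mot(X)$. He proves that equality holds if $X$ is \emph{rationally smooth}, meaning that its intersection complex is the shifted constant sheaf, and $k$ contains $\overline{\Q}$ (\cite[Theorem 1.9]{Pal}). He also shows that the hypothesis on $k$ cannot simply be dropped (\cite[Remark 1.19]{Pal}). His proof passes to function fields over $\C$ and uses the work of Fern\'andez de Bobadilla, Pallar\'es and Saito (\cite{FPS}) on a conjecture of Brasselet, Sch\"urmann and Yokura (\cite{BSY}). It gives no bound on the difference over a number field, or more generally over a finitely generated field.

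\subsection{The comparison over an arbitrary field}

\subsubsection{}
We say that a field \emph{contains $\Qtr$} if it has characteristic zero and splits every polynomial in $\Q[t]$ whose complex roots are all real. Our first result is the following:

\begin{theorem}[see Theorem~\ref{th:main} and Example~\ref{ex:weighted}]
\label{intro:main}
Let $X$ be a proper rationally smooth variety over a field $k$ of characteristic zero.
\begin{enumerate}
\item We have $4\cdot\ih(X)=4\cdot\mot(X)$ in $GW(k)$.
\item If $k$ contains $\Qtr$, then $\ih(X)=\mot(X)$.
\item For $k=\Q$ and $X=\PP(1,1,3)$, the element $\ih(X)-\mot(X)$ has order exactly $4$.
\end{enumerate}
\end{theorem}

The torsion of $W(k)$ can have arbitrarily large exponent, whereas the bound in (1) depends neither on $k$ nor on $X$.

\subsubsection{}
For two basic classes of rationally smooth varieties we find the exact condition on the field:

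\begin{theorem}[see Corollary~\ref{cor:fields}]
\label{intro:fields}
For a field $k$ of characteristic zero, the following conditions are equivalent:
\begin{enumerate}
\item Every positive integer is a square in $k$.
\item We have $\ih(X)=\mot(X)$ for every proper $k$-variety $X$ with quotient singularities.
\item We have $\ih(X)=\mot(X)$ for every proper rationally smooth surface $X$ over $k$.
\end{enumerate}
\end{theorem}

\subsubsection{}
One point remains open. For equality on all proper rationally smooth varieties, condition (1) of Theorem~\ref{intro:fields} is necessary and containing $\Qtr$ is sufficient. We do not decide the case of fields which satisfy the first condition but not the second.

\subsection{Additivity of polarizations}

\subsubsection{}
Suppose that $k\subset\C$. The weight-graded pieces of the cohomology of any $k$-variety admit polarizations which are rational for both the Betti and the de Rham structures. Theorem~\ref{intro:main} rests on the following extension of the Levine-Raksit formula:

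\begin{theorem}[see Theorem~\ref{th:formula}]
Let $X$ be any variety over $k\subset\C$, and choose such polarizations $\psi_{i,m}$ on $gr^W_{2m}H^i_c(X)$. Then in $W(k)$ we have
\begin{equation}
\mot(X)\equiv\sum_{i,m}(-1)^{i+m}\bigl[gr^W_{2m}H^i_{c,\dR}(X/k),\psi_{i,m}\bigr]
\end{equation}
up to an element which is killed by $4$ and vanishes over every extension of $k$ containing $\Qtr$.
\end{theorem}

\subsubsection{}
With real coefficients, any two polarizations of a Hodge structure are isometric, but the isometry need not respect the de Rham structure over $k$. In Section~\ref{sec:pol} we replace it by the four-square matrix that Zarhin used for abelian varieties (\cite{Zar}). This gives an additive invariant with values in a quotient of $W(k)$. In Section~\ref{sec:index} we prove a Hodge index theorem for this invariant. The argument there, by relative Lefschetz decomposition and Chow's lemma, follows the one given with real coefficients in \cite{FPS}. Section~\ref{sec:comp} contains the comparison with $\mot$. In Section~\ref{sec:quot} we treat quotient singularities and surfaces, where polarizations change only by rational scalars.

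\subsubsection*{\bf Notation and Conventions}
\begin{enumerate}
\item All fields have characteristic zero. A variety is a reduced separated scheme of finite type over a field.
\item We write $[V,\psi]\in W(k)$ for the class of a non-degenerate symmetric bilinear form, and use the same symbol for an element of $GW(k)$ and its image in $W(k)$. An element of $GW(k)$ is determined by its rank and its Witt class.
\item If $N$ is a totally isotropic subspace of $(V,\psi)$, then $[V,\psi]=[N^\perp/N,\psi]$. We call this identity \emph{isotropic reduction}.
\end{enumerate}

\section{Polarizations and Witt classes}
\label{sec:pol}

In Sections~\ref{sec:pol} and~\ref{sec:index}, $k$ is a subfield of $\C$.

\subsection{Mixed Hodge modules with a de Rham structure}

\subsubsection{}
For a variety $X$, let $\M(X)$ be M. Saito's category of mixed Hodge modules on $X_\C$ whose bifiltered $\mathcal{D}$-module is given over $k$ and whose weight-graded pieces admit polarizations defined over $k$ (\cite{Sa3}, see also \cite[\S1]{Sa4}). It is a $\Q$-linear abelian category. It has exact faithful functors to mixed Hodge modules on $X_\C$ and to holonomic $\mathcal{D}$-modules on $X$.

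An object $V$ of $\M(k)=\M(\Spec k)$ thus consists of a rational mixed Hodge structure $V_B$ and a $k$-form $V_{\dR}$ of $V_B\otimes\C$. The Tate object $\Q(m)$ has de Rham component $k$.

A \emph{polarization} of an object $M\in\M(X)$, pure of weight $w$, is an isomorphism $S:M\to\D(M)(-w)$ in $\M(X)$ which polarizes the underlying Hodge module. Over the point and for even $w$, this is a symmetric pairing $\psi:V\otimes V\to\Q(-w)$ in $\M(k)$ such that $(2\pi i)^w\psi(x,Cy)$ is positive definite on $V_B\otimes\mathbb{R}$, where $C$ is the Weil operator. A Tate twist of a polarization is a polarization.

\begin{recall}
\label{recall:saito}
We use the following results of Saito. They are proved for Hodge modules in \cite{Sa1} and \cite{Sa2}, and with the $k$-structure in \cite{Sa3}. We write $\HH^i$ for the cohomology objects in $\M(X)$, which correspond to perverse cohomology sheaves.
\begin{enumerate}[label=(M\arabic*)]
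\item\label{M1} The categories $D^b\M(X)$ carry functors $f^*,f_*,f_!,f^!,\D$, with the usual adjunctions, duality isomorphisms, base change isomorphisms and localization triangles. These are compatible with the two faithful functors above. Every object of $\M(X)$ has a finite weight filtration, and the functors $gr^W_w$ are exact.

\item\label{M2} A pure object is canonically the direct sum of objects with strict support in distinct irreducible closed subvarieties. This decomposition is orthogonal for every polarization. The intermediate extension of a pure object along an open immersion is pure, and a polarization extends uniquely to a polarization of it.

\item\label{M3} (\cite[Th\'eor\`eme 5.3.1]{Sa1}) Let $f:X'\to X$ be a projective morphism and $\ell$ the class of a relatively ample line bundle. Let $(M,S)$ be a polarized object of weight $w$ on $X'$. Then $f_*M\simeq\bigoplus_i\HH^if_*M[-i]$, the object $\HH^if_*M$ is pure of weight $w+i$, and relative hard Lefschetz holds. If $P^{-i}\subset\HH^{-i}f_*M$ is the primitive part for $i\geqslant0$, then
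\begin{equation}
\label{eq:lefschetz}
\bigoplus_i\HH^if_*M=\bigoplus_{i\geqslant0}\ \bigoplus_{a=0}^{i}\ell^aP^{-i}(-a),
\end{equation}
where $\ell^aP^{-i}(-a)$ lies in degree $2a-i$. In degree zero this decomposition is orthogonal for $\HH^0f_*S$. The restriction of $\HH^0f_*S$ to $\ell^jP^{-2j}(-j)$ is $(-1)^j$ times the Tate twist of a polarization $S_j$ of $P^{-2j}$.
\end{enumerate}
\end{recall}

\subsubsection{}
\label{num:IC}
Let $X$ have pure dimension $n$. The intersection complex $IC_X\in\M(X)$ is the intermediate extension of $\Q_U[n]$ from the smooth locus $U$, and is pure of weight $n$. Its canonical self-duality, multiplied by a sign depending only on $n$, is a polarization $S_X$. For $n=2m$ this sign is $(-1)^m$, as one sees by applying~\ref{M3} to $\PP^n\to\Spec k$ with $j=m$.

If $X$ is proper, the de Rham component of $H^{i-n}(X,IC_X)$ is $IH^i(X/k)$, and the canonical self-duality induces the pairing of~\ref{num:ih}. In \cite{Pal} this pairing is defined by restriction from a resolution $r:Y\to X$, along a splitting $IC_X\to r_*\Q_Y[n]$. The two definitions agree, because a map $IC_X\to\D(IC_X)(-n)$ is determined on a dense open subset.

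\subsection{Change of polarization}

\begin{definition}
For any field $F$, let $J(F)\subset W(F)$ be the subgroup of elements which are killed by $4$ and which vanish in $W(K)$ for every extension $K/F$ containing $\Qtr$.
\end{definition}

For any field extension $F'/F$, the image of $J(F)$ lies in $J(F')$.

\begin{lemma}
\label{lem:zarhin}
Let $V\in\M(k)$ be pure of even weight $w$, and let $\psi$ and $\psi'$ be polarizations of $V$. Then
\begin{equation}
[V_{\dR},\psi']-[V_{\dR},\psi]\in J(k).
\end{equation}
\end{lemma}

\begin{proof}
There is a unique automorphism $a$ of $V$ in $\M(k)$ with $\psi'(x,y)=\psi(ax,y)$. Both forms are symmetric, so $a$ is self-adjoint for $\psi$. Since $a$ commutes with $C$, it is also self-adjoint for the scalar product $(2\pi i)^w\psi(x,Cy)$ on $V_B\otimes\mathbb{R}$. It is positive definite for this scalar product because $\psi'$ is a polarization. Therefore the minimal polynomial $\mu\in\Q[t]$ of $a$ has simple, real, positive roots. Hence $\Q[a]\subset End(V)$ is a product of totally real number fields, and $a$ is totally positive in it.

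By Siegel's theorem (\cite{Sie}), a totally positive element of a number field is a sum of four squares in that field. Write $a=b_1^2+b_2^2+b_3^2+b_4^2$ with $b_i\in\Q[a]$, and consider the endomorphism
\begin{equation}
B=\begin{pmatrix}
b_1&-b_2&-b_3&-b_4\\
b_2&b_1&-b_4&b_3\\
b_3&b_4&b_1&-b_2\\
b_4&-b_3&b_2&b_1
\end{pmatrix}
\end{equation}
of $V^{\oplus4}$. The $b_i$ commute and are self-adjoint for $\psi$. So the adjoint of $B$ for $\psi^{\oplus4}$ is its transpose $B^t$, and $B^tB=a\cdot\mathrm{id}$. Thus $B$ is an isometry from $\psi'^{\oplus4}$ to $\psi^{\oplus4}$. Its de Rham component is $k$-linear, which gives $4[V_{\dR},\psi']=4[V_{\dR},\psi]$.

Now let $K/k$ contain $\Qtr$. All the roots of $\mu(t^2)$ are real, so $\mu$ splits in $K$ and each of its roots is a square in $K$. By interpolation there is $g\in K[t]$ with $g^2\equiv t\pmod\mu$. The endomorphism $g(a)$ of $V_{\dR}\otimes_kK$ is self-adjoint, and
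\begin{equation}
\psi(g(a)x,g(a)y)=\psi(ax,y)=\psi'(x,y).
\end{equation}
Hence the two forms are isometric over $K$.
\end{proof}

\begin{proposition}
\label{prop:q}
There is a unique homomorphism
\begin{equation}
q:K_0(\M(k))\to W(k)/J(k)
\end{equation}
which vanishes on pure objects of odd weight and satisfies
\begin{equation}
\label{eq:q}
q(V)=(-1)^m[V_{\dR},\psi]
\end{equation}
for every pure object $V$ of weight $2m$ and every polarization $\psi$ of $V$. For all $V\in\M(k)$ we have
\begin{equation}
\label{eq:twist}
q(V(-1))=-q(V).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zarhin}, the right hand side of~\eqref{eq:q} does not depend on $\psi$. For general $V$ we must set $q(V)=\sum_wq(gr^W_wV)$, which gives uniqueness.

Since $gr^W_w$ is exact, it suffices to check additivity on a short exact sequence $0\to V'\to V\to V''\to0$ of pure objects of the same even weight. A polarization of $V$ restricts to a polarization of every subobject. Therefore $V$ is the orthogonal sum of $V'$ and $V'^\perp\simeq V''$, and $q(V)=q(V')+q(V'')$.

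Finally, twisting by $\Q(-1)$ leaves the de Rham form unchanged and replaces $m$ by $m+1$.
\end{proof}

\section{An index theorem for proper varieties}
\label{sec:index}

\subsection{The index of a polarized object}

\begin{definition}
Let $X$ be a proper variety and $(M,S)$ a polarized object of $\M(X)$ of weight $w$. Set
\begin{equation}
e(M)=\sum_i(-1)^i[H^i(X,M)]\in K_0(\M(k)).
\end{equation}
By duality, $S$ induces a perfect $(-1)^w$-symmetric pairing on $H^0(X,M)$ with values in $\Q(-w)$, again denoted by $S$. If $w=2m$, the \textbf{index} of $(M,S)$ is
\begin{equation}
\sigma(M,S)=(-1)^m[H^0(X,M)_{\dR},S]\in W(k).
\end{equation}
If $w$ is odd we set $\sigma(M,S)=0$.
\end{definition}

\subsubsection{}
The index is additive on orthogonal sums and changes sign under a twist by $\Q(-1)$. By~\ref{num:IC}, for $X$ of pure dimension we have
\begin{equation}
\label{eq:sigma_IC}
\sigma(IC_X,S_X)=b(X).
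\end{equation}

\begin{lemma}
\label{lem:push}
Let $f:X'\to X$ be a projective morphism of proper varieties and $(M,S)$ a polarized object of weight $w$ on $X'$. With the notation of~\ref{M3}, we have
\begin{align}
\label{eq:push_sigma}
\sigma(M,S)&=\sum_{j\geqslant0}\sigma(P^{-2j},S_j)\quad\text{in }W(k),\\
\label{eq:push_q}
q(e(M))&=\sum_{j\geqslant0}q(e(P^{-2j}))\quad\text{in }W(k)/J(k).
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:lefschetz} we have
\begin{equation}
e(M)=\sum_{i\geqslant0}(-1)^i\sum_{a=0}^ie(P^{-i})(-a).
\end{equation}
Apply $q$ and use~\eqref{eq:twist}. The sum $\sum_{a=0}^i(-1)^a$ is $1$ for even $i$ and $0$ for odd $i$, which gives~\eqref{eq:push_q}.

The weight of $P^{-2j}$ is $w-2j$, so both sides of~\eqref{eq:push_sigma} vanish if $w$ is odd. Suppose that $w=2m$. Put $K=f_*M$ and $H=H^0(X,K)=H^0(X',M)$, and let $N_a\subset H$ be the image of $H^0(X,\tau_{\leqslant a}K)$. By the decomposition in~\ref{M3},
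\begin{equation}
N_a/N_{a-1}\simeq H^{-a}(X,\HH^aK).
\end{equation}
The complex $\D(\tau_{\leqslant0}K)$ lies in degrees $\geqslant0$, so every map from $\tau_{\leqslant-1}K$ to a Tate twist of it is zero. Therefore $N_{-1}$ is orthogonal to $N_0$. Since $K$ is self-dual up to twist, $H^{-a}(X,\HH^aK)$ and $H^a(X,\HH^{-a}K)$ have the same dimension. It follows that $\dim N_{-1}+\dim N_0=\dim H$, and hence $N_0=N_{-1}^\perp$.

The pairing induced on $N_0/N_{-1}=H^0(X,\HH^0K)$ is the one defined by $\HH^0f_*S$. Isotropic reduction and the last assertion of~\ref{M3} give
\begin{equation}
[H_{\dR},S]=\sum_{j\geqslant0}(-1)^j[H^0(X,P^{-2j})_{\dR},S_j].
\end{equation}
Multiplying by $(-1)^m$ we obtain~\eqref{eq:push_sigma}.
\end{proof}

\subsection{The index theorem}

\begin{theorem}
\label{th:index}
For every proper variety $X$ and every polarized object $(M,S)$ of $\M(X)$, we have $\sigma(M,S)=q(e(M))$ in $W(k)/J(k)$.
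\end{theorem}

\begin{proof}
Set $\delta(M,S)=\sigma(M,S)-q(e(M))$. This is additive on orthogonal sums. In the situation of Lemma~\ref{lem:push} we have
\begin{equation}
\label{eq:push_delta}
\delta(M,S)=\sum_{j\geqslant0}\delta(P^{-2j},S_j).
\end{equation}
If $X=\Spec k$, then $\delta=0$ by the definition of $q$. Applying~\eqref{eq:push_delta} to the structure morphism, we get $\delta=0$ whenever $X$ is projective.

For general $X$ we argue by induction on the dimension of the support of $M$, starting from $M=0$. By~\ref{M2}, we may assume that $X$ is irreducible and that $M$ has strict support $X$. By Chow's lemma there are an irreducible projective variety $X'$ and a projective morphism $f:X'\to X$ which is an isomorphism over a dense open subset $U$. Let $(M',S')$ be the intermediate extension of $(M,S)_{|U}$ to $X'$, and let $P^{-i}$ be the primitive parts of $f_*M'$.

For $i>0$, the object $P^{-i}$ is supported on $X\setminus U$. By~\ref{M2}, $(P^0,S_0)$ is the orthogonal sum of $(M,S)$ and a polarized object supported on $X\setminus U$. The induction hypothesis and~\eqref{eq:push_delta} give $\delta(M,S)=\delta(M',S')$. This vanishes because $X'$ is projective.
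\end{proof}

\begin{corollary}
\label{cor:IH}
For every proper variety $X$ of pure dimension $n$, we have
\begin{equation}
b(X)=\sum_i(-1)^iq(IH^i(X))\quad\text{in }W(k)/J(k).
\end{equation}
\end{corollary}

\begin{proof}
The right hand side is $(-1)^nq(e(IC_X))$. By Theorem~\ref{th:index} and~\eqref{eq:sigma_IC} it equals $(-1)^nb(X)$. This is $b(X)$, since $b(X)=0$ for odd $n$.
\end{proof}

\section{Comparison with the motivic Euler characteristic}
\label{sec:comp}

\subsection{A formula for arbitrary varieties}

\begin{theorem}
\label{th:formula}
For every variety $X$ over $k\subset\C$, we have
\begin{equation}
\mot(X)=\sum_i(-1)^iq(H^i_c(X))\quad\text{in }W(k)/J(k).
\end{equation}
\end{theorem}

\begin{proof}
The left hand side defines a homomorphism on $K_0(Var_k)$ by~\ref{num:mot}. So does the right hand side, by the localization triangle in~\ref{M1} and Proposition~\ref{prop:q}. By resolution of singularities, the group $K_0(Var_k)$ is generated by the classes of connected smooth projective varieties $Y$. For such a variety, the left hand side is $b(Y)$ by~\ref{num:LR}, and the right hand side is $b(Y)$ by Corollary~\ref{cor:IH}.
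\end{proof}

\subsubsection{}
Together with Corollary~\ref{cor:IH}, this describes the difference of the two Euler characteristics for arbitrary singularities:

\begin{corollary}
\label{cor:difference}
For every proper variety $X$ of pure dimension over $k\subset\C$, we have
\begin{equation}
\ih(X)-\mot(X)=\sum_i(-1)^i\bigl(q(IH^i(X))-q(H^i(X))\bigr)
\end{equation}
in $W(k)/J(k)$.
\end{corollary}

\subsection{Rationally smooth varieties}

\begin{theorem}
\label{th:main}
Let $X$ be a proper rationally smooth variety over any field $k$ of characteristic zero. Then $4(\ih(X)-\mot(X))=0$ in $GW(k)$. If $k$ contains $\Qtr$, then $\ih(X)=\mot(X)$.
\end{theorem}

\begin{proof}
The variety $X$ descends to a proper variety $X_0$ over a finitely generated subfield $k_0$ of $k$. Rational smoothness is detected after any field extension (\cite[Remark 1.7]{Pal}), so $X_0$ is rationally smooth. Its connected components are irreducible, and we may assume that $X_0$ has pure dimension $n$. Choose an embedding $k_0\subset\C$.

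The canonical map $\Q_{X_0}[n]\to IC_{X_0}$ is an isomorphism, so $H^i(X_0)\simeq IH^i(X_0)$ in $\M(k_0)$ for all $i$. Therefore $\ih(X_0)-\mot(X_0)$ has rank zero. Its Witt class lies in $J(k_0)$ by Corollary~\ref{cor:difference}.

Both Euler characteristics commute with field extensions. Hence $\ih(X)-\mot(X)$ has rank zero and its Witt class lies in $J(k)$. Both assertions now follow from the definition of $J(k)$.
\end{proof}

\begin{example}
\label{ex:weighted}
Let $d\geqslant1$ and $X=\PP(1,1,d)$. This surface has quotient singularities and is rationally smooth. It is obtained from the Hirzebruch surface $\mathbb{F}_d$ by contracting the section $E$ with $E^2=-d$. Thus $[X]=[\PP^2]$ in $K_0(Var_k)$, and
\begin{equation}
\mot(X)=\langle1,-1\rangle+\langle1\rangle.
\end{equation}
The space $IH^2(X/k)$ is the orthogonal complement of $E$ in $H^2_{\dR}(\mathbb{F}_d/k)$. It is spanned by a section disjoint from $E$, whose self-intersection is $d$. Therefore
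\begin{equation}
\label{eq:weighted}
\ih(X)-\mot(X)=\langle d\rangle-\langle1\rangle.
\end{equation}
This vanishes if and only if $d$ is a square in $k$. For $k=\Q$ and $d=3$ it is not killed by $2$, since $3$ is not a sum of two rational squares. By Theorem~\ref{th:main} its order is exactly $4$.
\end{example}

\section{Quotient singularities and surfaces}
\label{sec:quot}

In this section, $I(k)\subset GW(k)$ is the ideal generated by the elements $\langle r\rangle-\langle1\rangle$ for positive $r\in\Q$. Its elements have rank zero, so we identify it with its image in $W(k)$.

\subsection{Quotient singularities}

\subsubsection{}
A variety has \emph{quotient singularities} if it is the coarse space of a smooth separated Deligne-Mumford stack. This is equivalent to being \'etale locally the quotient of a smooth variety by a finite group (\cite[\S2]{Vis}). Such a variety is normal and rationally smooth.

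\begin{recall}
\label{recall:destack}
We use the destackification theorem of Bergh and Rydh (\cite{BR}). Let $\mathcal{X}$ be a smooth separated Deligne-Mumford stack of finite type over $k$. Then there is a sequence
\begin{equation}
\mathcal{X}_s\to\dots\to\mathcal{X}_0=\mathcal{X}
\end{equation}
such that the coarse space of $\mathcal{X}_s$ is smooth, and each arrow is either a blow-up along a smooth nowhere dense closed substack or a root construction along a smooth divisor.
\end{recall}

\subsubsection{}
\label{num:blowup}
Let $\mathcal{X}$ be a connected smooth proper Deligne-Mumford stack of dimension $n$ whose coarse space $X$ is a scheme. Let $\mathcal{Z}\subset\mathcal{X}$ be a connected smooth closed substack of codimension $c\geqslant2$. Denote by $Z$, $X'$ and $E$ the coarse spaces of $\mathcal{Z}$, of the blow-up along $\mathcal{Z}$, and of its exceptional divisor.

These are irreducible proper varieties with quotient singularities. The morphism $f:X'\to X$ is projective, being defined by the invariant part of the Rees algebra. It restricts to an isomorphism $X'\setminus E\simeq X\setminus Z$. The geometric fibers of $g:E\to Z$ are quotients of $\PP^{c-1}$ by finite groups.

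\begin{lemma}
\label{lem:blowup}
In the situation of~\ref{num:blowup}, assume that $k\subset\C$. Then
\begin{equation}
b(X')-b(E)\equiv b(X)-b(Z)\pmod{I(k)}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $End(IC_Z)=\Q$. An endomorphism of $IC_Z=\Q_Z[n-c]$ is a morphism $\Q\to H^0(Z)$ in $\M(k)$. This is an element of the field $H^0(Z,\mathcal{O}_Z)$ whose images under the $k$-embeddings into $\C$ are rational, and such an element is itself rational. It follows that every polarization of $IC_Z$ is $rS_Z$ for some positive $r\in\Q$. Its index is $\langle r\rangle b(Z)$.

The geometric fibers of $g$ have the rational cohomology of $\PP^{c-1}$, spanned by the powers of a relatively ample class $\ell$. By proper base change these powers give an isomorphism
\begin{equation}
\label{eq:bundle}
\bigoplus_{a=0}^{c-1}\Q_Z(-a)[-2a]\simeq g_*\Q_E.
\end{equation}
So the only non-zero primitive part of $g_*IC_E$ is $IC_Z$, in degree $1-c$. By~\eqref{eq:push_sigma}, we have $b(E)\equiv b(Z)$ if $c$ is odd, and $b(E)=0$ if $c$ is even.

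The cone of $\Q_X\to f_*\Q_{X'}$ is supported on $Z$, where it agrees with the cone of $\Q_Z\to g_*\Q_E$. By~\eqref{eq:bundle} and~\ref{M3},
\begin{equation}
f_*IC_{X'}\simeq IC_X\oplus\bigoplus_{a=1}^{c-1}IC_Z(-a)[c-2a].
\end{equation}
The primitive summands are therefore $IC_X$ in degree $0$ and $IC_Z(-1)$ in degree $2-c$. The polarization induced on $IC_X$ is $S_X$, since this holds on a dense open subset. By~\eqref{eq:push_sigma}, we have $b(X')=b(X)$ if $c$ is odd, and $b(X')\equiv b(X)-b(Z)$ if $c$ is even. The congruence follows in both cases.
\end{proof}

\begin{theorem}
\label{th:quotient}
For every proper variety $X$ with quotient singularities over a field $k$ of characteristic zero, we have $\ih(X)-\mot(X)\in I(k)$.
\end{theorem}

\begin{proof}
By descending the stack to a finitely generated subfield, we may assume that $k\subset\C$. The difference has rank zero, so it suffices to show that
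\begin{equation}
\epsilon(X)=b(X)-\mot(X)\in W(k)/I(k)
\end{equation}
vanishes. We may assume that $X$ is connected, and we argue by induction on its dimension. In dimension zero, $X$ is smooth and projective, and the claim is~\ref{num:LR}.

In the situation of~\ref{num:blowup}, we have $[X']-[E]=[X]-[Z]$ in $K_0(Var_k)$. Lemma~\ref{lem:blowup} then gives
\begin{equation}
\epsilon(X')-\epsilon(E)=\epsilon(X)-\epsilon(Z).
\end{equation}
By induction $\epsilon(E)=\epsilon(Z)=0$, and so $\epsilon(X')=\epsilon(X)$.

Root constructions and blow-ups along divisors do not change the coarse space. A disconnected smooth center can be blown up one component at a time. By~\ref{recall:destack} we may therefore assume that $X$ is smooth and proper. Hironaka's form of Chow's lemma (\cite{Hir}) states that such a variety becomes projective after a sequence of blow-ups along smooth centers. These do not change $\epsilon$ either, and $\epsilon$ vanishes on smooth projective varieties by~\ref{num:LR}.
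\end{proof}

\subsection{Surfaces}

\begin{proposition}
\label{prop:surface}
Let $X$ be a proper rationally smooth surface over a field $k$ of characteristic zero. Then $\ih(X)-\mot(X)\in I(k)$.
\end{proposition}

\begin{proof}
A rationally smooth variety is geometrically unibranch, so its normalization map is a universal homeomorphism. In characteristic zero, this map changes neither the class in $K_0(Var_k)$ nor intersection cohomology with its pairing. We may thus assume that $X$ is normal, with finite singular locus $\Sigma$.

Choose a resolution $Y\to X$ which is an isomorphism outside $\Sigma$ and whose exceptional divisor $E$ has strict normal crossings over $\bar{k}$. The smooth proper surface $Y$ is projective. The links of the singular points are rational homology spheres. Hence $E_{\bar{k}}$ is a disjoint union of trees of smooth rational curves, with negative definite intersection form (\cite{Mum}).

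After blowing up the nodes of $E$, the Galois group acts on the dual graph without inverting edges. The stabilizer of each tree acts through a finite group, and so fixes a vertex. We can therefore choose a Galois-stable set of roots, one in each tree.

Let $R$ be the finite \'etale $k$-scheme of vertices. For $v\in R(\bar{k})$, let $E_v$ be the corresponding curve. Let $e_v$ be its projection to the orthogonal complement of the curves attached to the strict descendants of $v$. This is a non-zero $\Q$-divisor supported on the subtree with root $v$.

If $v'$ is a strict descendant of $v$, then $e_v\cdot e_{v'}=0$ by construction. If $v$ and $v'$ are incomparable, then $e_v$ and $e_{v'}$ have disjoint supports. So the $e_v$ form an orthogonal basis of the span of the exceptional curves, and this basis is permuted by the Galois group. The number $r_v=-e_v^2$ is positive and rational, and depends only on the closed point of $R$ below $v$. Since $IH^2(X/k)$ is the orthogonal complement of this span in $H^2_{\dR}(Y/k)$, Galois descent gives
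\begin{equation}
\label{eq:surface_b}
b(Y)-b(X)=-\sum_{x\in R}\langle r_x\rangle\Tr_{k(x)/k}\langle1\rangle\quad\text{in }W(k).
\end{equation}

The roots correspond equivariantly to the geometric points of $\Sigma$, and the other vertices to the nodes of $E_{\bar{k}}$. If $\widetilde{E}$ is the normalization of $E$, we thus have
\begin{equation}
[Y]-[X]=[E]-[\Sigma]=[\widetilde{E}]-[R]
\end{equation}
in $K_0(Var_k)$. Applying~\ref{num:LR} to $Y$, $\widetilde{E}$ and $R$, we obtain
\begin{equation}
\label{eq:surface_mot}
b(Y)-\mot(X)=-\sum_{x\in R}\Tr_{k(x)/k}\langle1\rangle\quad\text{in }W(k).
\end{equation}
Subtracting~\eqref{eq:surface_b} from~\eqref{eq:surface_mot} gives
\begin{equation}
\ih(X)-\mot(X)=\sum_{x\in R}\bigl(\langle r_x\rangle-\langle1\rangle\bigr)\Tr_{k(x)/k}\langle1\rangle.
\end{equation}
Both sides have rank zero, so this identity holds in $GW(k)$.
\end{proof}

\begin{corollary}
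\label{cor:fields}
The three conditions of Theorem~\ref{intro:fields} are equivalent.
\end{corollary}

\begin{proof}
If every positive integer is a square in $k$, then $I(k)=0$. Conditions (2) and (3) then follow from Theorem~\ref{th:quotient} and Proposition~\ref{prop:surface}. Conversely, each of (2) and (3) applies to all the surfaces $\PP(1,1,d)$, and implies (1) by~\eqref{eq:weighted}.
\end{proof}

\end{document}
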